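# The Optical Magnon of the Heisenberg Bilayer without Spin-Wave Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the optical spin spectrum of the Néel-ordered Heisenberg bilayer rigorously, for every spin including $S=1/2$. For $J_{12}\ll J$ the sum rules of the optical channel are exhausted at energies of order $\sqrt{JJ_{12}}$. Its static susceptibility is $1/(2J_{12})$ up to a relative error $O(\sqrt{J_{12}/J})$, with no quantum renormalization. The position and width of the line are controlled by the static and the dynamic transverse susceptibility of a single plane. If these two coincide, as spin hydrodynamics requires, the line becomes sharp and $E_{\rm op}^2=2m^2J_{12}/\chi_\perp$, which is $2.878\,JJ_{12}$ for $S=1/2$. Direct infrared absorption is exactly $\omega^3$ times a spin structure factor.

---

The magnetic unit of YBa$_2$Cu$_3$O$_6$ is a pair of CuO$_2$ planes. Spins within a plane interact through an exchange $J$ of order 100 meV, and adjacent spins of the two planes through an exchange $J_{12}$. The size of $J_{12}$ limits how much the spin gap of the underdoped compounds can owe to the bilayer structure. It is usually inferred from the optical magnon, in which the Néel vectors of the two planes oscillate against each other. Its value therefore depends on the theory of this mode.

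Grüninger *et al.* [1] assigned an infrared peak at 178 meV to the optical magnon. They obtained $J_{12}\approx0.55J$ from linear spin wave theory (LSW), where $E_{\rm op}=4S\sqrt{JJ_{12}}$. Neutron scattering later found the mode near 70 meV [2], and the main mid-infrared resonance was reassigned to two magnons and a phonon [3]. Millis and Monien [4] showed in Schwinger boson mean field theory that quantum corrections to $E_{\rm op}$ are large. The mode has also been studied with $1/S$ corrections, sigma models and quantum Monte Carlo simulations [5]. The analytic treatments assume a sharp magnon, and the rigorous bounds known to us concern the acoustic branch [6].

In this Letter we derive the position, width and weight of the optical line from the lattice Hamiltonian, without expanding in $1/S$. The main difficulty is that the line lies at an energy which vanishes with $J_{12}$, where perturbation theory in $J_{12}$ fails. We overcome it by bounding the linear response at this energy through the response of one plane to a much stronger, spatially modulated field.

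We set $J=\hbar=1$ and $g=J_{12}/J$. Each plane $a=1,2$ is a periodic square lattice with $N=L^2$ sites. With $\eta_{a,i}=(-1)^{a+i_1+i_2}$ and ${\bf n}_{a,i}=\eta_{a,i}{\bf S}_{a,i}$,

$$
H=-\sum_{a}\sum_{\langle i,j\rangle}{\bf n}_{a,i}\cdot{\bf n}_{a,j}-g\sum_i{\bf n}_{1,i}\cdot{\bf n}_{2,i}-h\sum_{a,i}n^x_{a,i}. \tag{1}
$$

The staggered field $h>0$ selects the direction of order and makes the ground state $|0\rangle$ unique. We write $m_g=\langle n^x_{a,i}\rangle$.

Limits are taken in the order $L\to\infty$, $h\to0$, $g\to0$, along subsequences where necessary. We let $L$ run through the factorials, so that every block size eventually divides it. We omit the countably many $h$ at which the energy density is not differentiable. Constants $C$ depend only on $S$.

A single plane has energy $e_0$ per site and spontaneous staggered magnetization $m$. It is known that $m>0$ for $S\ge1$ [7,8] and, by a recent computer-assisted proof, for $S=1/2$ [9]. These works prove long-range order, which implies $m>0$ [10].

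The optical mode is excited by the two operators

$$
M=\sum_i\,(S^z_{1,i}-S^z_{2,i}),\qquad O=\sum_i\,(n^y_{1,i}-n^y_{2,i}). \tag{2}
$$

Neutrons couple to $O$ at the in-plane wave vector $(\pi,\pi)$, and we shall see that light couples to $M$. For an operator $A$ let $d\mu_A=(2N)^{-1}\sum_\nu|\langle\nu|A|0\rangle|^2\,\delta(E-E_\nu+E_0)\,dE$, and define

$$
\chi_A(\omega)=\int\frac{2E\,d\mu_A}{E^2+\omega^2},\qquad \chi_A=\chi_A(0),\qquad F_A=\int 2E\,d\mu_A=\frac{\langle[A,[H,A]]\rangle}{2N}. \tag{3}
$$

We describe the line by two probability distributions of the scaled energy $\xi=E/\sqrt g$. The distribution $P_g$ has the weight $2E\,d\mu_M/F_M$, and $Q_g$ has the weight $2\,d\mu_O/(E\chi_O)$.

Two susceptibilities of a *single plane* enter the result. For the first, divide the plane into $\ell\times\ell$ blocks with $\ell$ even. Apply a field $\pm b$ along $z$ whose sign alternates from block to block, and let $e_\ell(b)$ be the ground state energy per site. Put

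$$
\chi(\ell)=\limsup_{b\to0}\frac{2\,[e_0-e_\ell(b)]}{b^2},\qquad \chi_+=\liminf_{\ell\to\infty}\chi(\ell). \tag{4}
$$

The order parameter is free to turn perpendicular to the field, so $\chi_+$ is the static transverse susceptibility at long wavelengths.

The second is defined by the residue of the Goldstone pole:

$$
\frac{m^2}{\chi_-}=\liminf_{\omega\to0}\,\sup_\rho\;\omega^2G_\rho(\omega),\qquad G_\rho(\omega)=i\int_0^\infty\! dt\,e^{-\omega t}\sum_j\rho\big([n^y_j(t),n^y_0]\big). \tag{5}
$$

Here $\rho$ runs over the Néel states of the infinite plane. By this we mean the states with energy $e_0$ per site and $\langle n^x\rangle=m$ that share the symmetries and the reflection positivity of the ground state in a staggered field. They are ground states [11]. Presumably there is only one, but we do not need this.

**Theorem.** *The following hold for every $S\ge1/2$.*

*(i) As $g\to0$, $m_g\to m$ and*

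$$
1-C\sqrt g\;\le\;2g\chi_O\;\le\;1,\qquad F_M=2g\,m_g^2\,[1+O(\sqrt g)]. \tag{6}
$$

*The distributions $P_g$ and $Q_g$ differ by at most $Cg^{1/4}$ in total variation.*

*(ii) No weight of $P_g$ escapes to $\xi=0$ or $\xi=\infty$. Every limit distribution $P$ satisfies*

$$
\int\xi^2\,dP\le\frac{2m^2}{\chi_-},\qquad \int\xi^{-2}\,dP\le\frac{\chi_+}{2m^2}. \tag{7}
$$

*(iii) The two susceptibilities obey $m^2/(4|e_0|)\le\chi_-\le\chi_+\le1/8$.*

With $\Omega^2=2m^2/\sqrt{\chi_+\chi_-}$, Eq. (7) bounds the width of the line:

$$
\int\Big(\frac\xi\Omega-\frac\Omega\xi\Big)^2dP\;\le\;2\left(\sqrt{\chi_+/\chi_-}-1\right). \tag{8}
$$

Since $|e_0|\le2S(S+1/4)$ and $m=S-O(1)$ [6], part (iii) makes the right side $O(1/S)$.

Spin hydrodynamics [12] contains only one transverse susceptibility, $\chi_+=\chi_-=\chi_\perp$. Given this identity for a single plane, $P$ is a delta function at any fixed $S$, and

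$$
E_{\rm op}^2=\frac{2m^2}{\chi_\perp}\,J_{12}\,[1+o(1)]. \tag{9}
$$

This has the form of the Gell-Mann–Oakes–Renner relation [13], as one expects from a sigma model. We do not prove the identity $\chi_+=\chi_-$. The theorem and Eq. (8) do not use it.

The proof starts from reflection positivity [8,14]. Rotate the spins with $\eta=-1$ by $\pi$ about $y$. Then $n^x$ and $n^z$ become real matrices, and $H=K\otimes1+1\otimes K-\sum_\gamma K_\gamma\otimes K_\gamma$ with real matrices $K,K_\gamma$. This holds for every mirror plane $\theta$ that bisects bonds, including the one between the layers. We use three standard consequences, valid for the bilayer and for one plane at any $h\ge0$.

(a) Let $-\Delta$ be the lattice Laplacian, with weight 1 on in-plane bonds and $g$ on interlayer bonds. For real $f$ with zero sum,

$$
H-\sum f\,n^\alpha\;\ge\;E_0-\tfrac12\,f\cdot(-\Delta)^{-1}f . \tag{10}
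$$

The case $\alpha=y$ follows from $\alpha=z$ by a rotation about $x$.

(b) The ground state energy of $H-\sum f\,n^z$ is at least the mean of the two energies obtained by reflecting either half of $f$ onto the other.

(c) Let $Y(f)=\int_0^T\sum f\,n^z(\tau)\,d\tau$ in imaginary time, with $f$ real and supported on one side of $\theta$. Then the time-ordered correlation $\langle Y(f)Y(\theta f)\rangle$ is nonnegative. The same holds at equal times.

Expanding Eq. (10) to second order bounds the susceptibility of $\sum f\,n^\alpha$ by $f\cdot(-\Delta)^{-1}f$. The operators $O$ and $M$ correspond to eigenvectors of $-\Delta$ with eigenvalues $2g$ and $8$. By the Cauchy–Schwarz inequality, a variance is at most half the geometric mean of the susceptibility and the double commutator. Hence

$$
\chi_O\le\frac1{2g},\qquad \chi_M\le\frac18,\qquad \langle|n^\alpha_{a,k}|^2\rangle\le\frac C{|k|}\quad(k\ne0), \tag{11}
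$$

where $n^\alpha_{a,k}$ is the normalized Fourier transform in plane $a$.

To prove (i), we first show that the connected interlayer correlations $c^\alpha=\langle n^\alpha_{1,i}n^\alpha_{2,i}\rangle-m_g^2\delta_{\alpha x}$ are $O(\sqrt g)$. Put $c=\sum_\alpha c^\alpha$ and $\delta{\bf n}={\bf n}-m_g\hat{\bf x}$. Let $H'_a$ describe plane $a$ alone in the staggered field $h'=h+gm_g$, with ground state energy $E'$ and magnetization $m'$. Then

$$
H=H_1'+H_2'+gNm_g^2-g\sum_i\delta{\bf n}_{1,i}\cdot\delta{\bf n}_{2,i}.
$$

The product of the ground states of $H_1'$ and $H_2'$ is a trial state, which gives

$$
0\le\langle H_1'\rangle-E'\le\tfrac12\,gN\,[\,c-(m'-m_g)^2\,]. \tag{12}
$$

Split the Fourier sum for $c^\alpha$ into $|k|>\kappa$, $0<|k|\le\kappa$ and $k=0$. For the first part, called $c^\alpha_>$, let $f$ be $\lambda$ times the part of $n^\alpha_2$ with $|k|>\kappa$. The operators $f_i$ commute with each other and with plane 1, so Eq. (10) for $H_1'$ holds in each of their joint eigenspaces. Taking the expectation and using Eqs. (11) and (12), we find for every real $\lambda$

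$$
\lambda\,c^\alpha_>\le\frac{gc}2+\frac{C\lambda^2}N\sum_{|k|>\kappa}|k|^{-3}\le\frac{gc}2+\frac{C\lambda^2}\kappa .
$$

Thus $|c^\alpha_>|\le C\sqrt{gc/\kappa}$. The second part is at most $C\kappa$ by Eq. (11).

The $k=0$ term is the covariance of the two plane averages of $n^\alpha$. It vanishes as $L\to\infty$, because their difference and their sum both have vanishing variance. For the difference, Eq. (10) bounds the susceptibility by $1/(2g)$. For the sum with $\alpha=y,z$, rotational invariance fixes the susceptibility at $m_g/h$.

For the sum with $\alpha=x$ we use an argument of Horsch and von der Linden [15]. Let $\delta$ be the bilayer average of $n^x-m_g$. The normalized state proportional to $(1+\delta/2S)|0\rangle$ has energy $E_0+O(1/N)$, and its magnetization exceeds $m_g$ by at least $\langle\delta^2\rangle/4S$. Unless $\langle\delta^2\rangle\to0$, using it as a trial state at a slightly larger $h$ contradicts differentiability in $h$.

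Choosing $\kappa=\sqrt g$ gives $|c^\alpha|\le C\sqrt g+C(c\sqrt g)^{1/2}$. We sum over $\alpha$, solve for $c$, and return to Eq. (12). This yields

$$
|c^\alpha|\le C\sqrt g,\qquad (m'-m_g)^2\le C\sqrt g . \tag{13}
$$

The energy of a plane is concave in $h'$, so $m'\to m$ as $h'\to0$. Hence $m_g\to m$.

Only the interlayer bonds and the field fail to commute with $M$. Direct evaluation gives

$$
F_M=2g\,(m_g^2+c^x+c^y)+hm_g,\qquad \langle[M,O]\rangle=-2iNm_g .
$$

The first relation and Eq. (13) give the sum rule in Eq. (6). Now let $u$ and $v$ be the unit vectors along $(H-E_0)^{1/2}M|0\rangle$ and $(H-E_0)^{-1/2}O|0\rangle$. Their energy distributions are $P_g$ and $Q_g$. The commutator and Eq. (11) imply

$$
1\ge|\langle u,v\rangle|^2\ge\frac{m_g^2}{F_M\chi_O}\ge\frac{2g\,m_g^2}{F_M}\ge1-C\sqrt g . \tag{14}
$$

In particular $\chi_O\ge m_g^2/F_M$, which is the lower bound in Eq. (6). The total variation distance of the two distributions is at most $(1-|\langle u,v\rangle|^2)^{1/2}$. This proves (i).

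The first inequality of (ii) comes from the response at a fixed imaginary frequency $\omega>0$. There

$$
\chi_O(\omega)=\frac i{2N}\int_0^\infty dt\,e^{-\omega t}\langle[O(t),O]\rangle .
$$

By the Lieb–Robinson bound [16], the norms of the commutators of one spin with all others sum to at most $C(1+t)^2$, and distant spins contribute uniformly little. We may therefore pass to the limit of decoupled planes under the integral. Commutators between different planes then vanish. By Eqs. (12) and (13), the limit state of each plane is a Néel state. Consequently $\limsup\chi_O(\omega)\le\sup_\rho G_\rho(\omega)$.

On the other hand, for every $R>0$,

$$
\omega^2\chi_O(\omega)=g\chi_O\int\frac{\xi^2\,dQ_g}{1+g\xi^2/\omega^2}\;\ge\;\frac{g\chi_O}{1+gR/\omega^2}\int\min(\xi^2,R)\,dQ_g . \tag{15}
$$

Let $g\to0$, use (i), and then let $\omega\to0$. The result is

$$
\limsup\int\min(\xi^2,R)\,dP_g\le2m^2/\chi_-\qquad\text{for all }R.
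$$

The right side is finite. Indeed, $\omega^2G_\rho$ is bounded by the double commutator per site, which is 4 times the sum of $\rho(n_i^xn_j^x+n^z_in^z_j)$ over the two bonds per site. The omitted terms $\rho(n^y_in^y_j)=\rho(n^z_in^z_j)$ are nonnegative by (c), so $\omega^2G_\rho\le4|e_0|$. Thus no weight escapes to infinity, and we have the first inequalities of both (ii) and (iii).

No weight escapes to zero either, since Eqs. (6) and (11) give $P_g(\xi\le\epsilon)\le\epsilon^2g\chi_M/F_M\le C\epsilon^2$.

The second inequality of (ii) is the central step. A little weight at low energy can change a susceptibility by a finite amount while leaving all local correlations nearly unchanged, so continuity of the ground state is not enough. We use a probabilistic comparison, in the spirit of the entropy method for hydrodynamic limits [17].

After the Marshall rotation, all off-diagonal elements of $H$ in the $S^z$ basis are nonpositive. The ground state then defines a stationary Markov process of spin configurations in imaginary time. Denote its expectation by $\mathbb E$. For a diagonal operator $V$, the Feynman–Kac formula gives

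$$
\mathbb E\,e^{\int_0^TV\,d\tau}=\langle0|e^{-T(H-E_0-V)}|0\rangle\le e^{T[E_0-E_0(H-V)]}, \tag{16}
$$

where $E_0(\cdot)$ denotes the lowest eigenvalue. Divide the bilayer into $\ell\times\ell$ blocks $B$. Let $M_B$ be the part of $M$ in $B$, and put $X_B=\int_0^TM_B\,d\tau$. We need three estimates.

First, the fluctuations of a block bound those of $M$:

$$
\mathbb E\,X_B^2\ge2\ell^2\,T\,I,\qquad I=\int\frac2E\,\varphi(ET)\,d\mu_M,\qquad \varphi(y)=1-\frac{1-e^{-y}}y . \tag{17}
$$

To see this, consider fields $f_i\in\{0,\pm1\}$ that are equal on both planes, and let ${\cal B}(f)=\mathbb E\,Y(f)^2$. The choice $f=\eta_1$ corresponds to $M$, and ${\cal B}(\eta_1)=2NTI$. Split $f=f_L+f_R$ at a mirror plane perpendicular to the layers, and put $p=f_L+\theta f_R$. By (c),

$$
2{\cal B}(f)-{\cal B}(f_L-\theta f_L)-{\cal B}(f_R-\theta f_R)=2\,\mathbb E\,Y(p)Y(\theta p)\ge0 .
$$

Among the minimizers of ${\cal B}(f)-2TI\sum_if_i^2$, choose one with the most bonds on which $f_i=-f_j$. Suppose some bond violated this condition, and take the mirror plane through it. Both antisymmetrized fields would be minimizers, and one of them would have more such bonds. Hence $f=0$ or $f=\pm\eta_1$, and the minimum is zero. Taking $f=\eta_1$ on $B$ and zero elsewhere gives Eq. (17).

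Second, $X_B$ has Gaussian tails. By Thomson's principle, $f\cdot(-\Delta)^{-1}f$ is at most the sum of squared currents of any flow with sources $f$. For $f=\eta_1$ on one block of one plane, send a current $1/4$ along each internal bond from its positive to its negative site. Add another $1/4$ on every second bond along each of the four sides, starting at a corner. This flow has the required sources and gives the bound $\ell^2/8+\ell/4$. Using the same flow in both planes, Eqs. (10) and (16) imply $\mathbb E\,e^{\lambda X_B}\le e^{C\ell^2\lambda^2T}$ for all real $\lambda$. Therefore

$$
\mathbb E\,X_B^4\le C\ell^4T^2 . \tag{18}
$$

Placing these flows, with the appropriate signs, in all blocks of one plane also gives $\chi(\ell)\le1/8+1/(4\ell)$. This is the last inequality of (iii).

Third, apply a field $\lambda s_B$ to every block, with arbitrary signs $s_B=\pm1$. Removing the terms with $g$ and $h$ changes any ground state energy by at most $C(g+h)N$. The planes then decouple. By (b), the energy of each is lowest when the signs alternate; this follows as above, by choosing a minimizing pattern with the most unlike neighboring blocks. With Eqs. (4) and (16) we obtain

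$$
\ln\mathbb E\,e^{\lambda\sum_Bs_BX_B}\le NT\left[\lambda^2\big(\chi(\ell)+o(1)\big)+Cg\right], \tag{19}
$$

uniformly in the signs, where $o(1)\to0$ as $\lambda\to0$.

Now average the expectation in Eq. (19) over the signs. This produces $\mathbb E\prod_B\cosh\lambda X_B$. Jensen's inequality separates the blocks, without any assumption on their correlations. With $\ln\cosh y\ge y^2/2-y^4/12$ and Eqs. (17) and (18),

$$
\ln\mathbb E\prod_B\cosh\lambda X_B\ge\sum_B\mathbb E\ln\cosh\lambda X_B\ge NT\left[\lambda^2I-C\ell^2\lambda^4T\right].
$$

Comparison with Eq. (19) yields

$$
I\le\chi(\ell)+o(1)+C\ell^2\lambda^2T+Cg/\lambda^2 . \tag{20}
$$

Take $T=g^{-3/4}$ and $\lambda^2=g^{7/8}$. The last two terms are then $O(g^{1/8})$. At the same time $T$ is long compared with the period of the optical mode:

$$
I=\frac{F_M}g\int\xi^{-2}\,\varphi(\xi g^{-1/4})\,dP_g ,
$$

and $\varphi(\xi g^{-1/4})\to1$ uniformly on every interval $\xi\ge\epsilon>0$. Since $F_M/g\to2m^2$, we get $2m^2\int\xi^{-2}dP\le\chi(\ell)$ for every even $\ell$. This proves (ii). Finally, $\int\xi^2dP\int\xi^{-2}dP\ge1$ gives $\chi_-\le\chi_+$, which completes the proof.

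The theorem also determines the direct infrared absorption. For light incident along the $c$ axis, the spin-orbit coupling used in Ref. [1] is proportional to $({\bf E}\times\hat{\bf c})\cdot{\bf W}$, with ${\bf W}=\sum_i{\bf S}_{1,i}\times{\bf S}_{2,i}$. At $h=0$ this operator is a time derivative:

$$
i\Big[H,\sum_i({\bf S}_{1,i}-{\bf S}_{2,i})\Big]=-2g\,{\bf W}. \tag{21}
$$

This is the dynamical counterpart of rotating away a Dzyaloshinskii–Moriya interaction [18]. For ${\bf E}\times\hat{\bf c}$ along $z$, the field adds a term $-hO$ to Eq. (21), whose spectral weight vanishes as $h\to0$. The optical conductivity is therefore exactly

$$
\sigma(\omega)\;\propto\;\omega\,\frac{d\mu_{W^z}}{d\omega}=\frac{\omega^3}{4g^2}\,\frac{d\mu_M}{d\omega}. \tag{22}
$$

Integrate the right side up to $R\sqrt g$, and let first $g\to0$ and then $R\to\infty$. The weight of the line tends to $(m^2/4)\int\xi^2dP$, which lies between $m^4/2\chi_+$ and $m^4/2\chi_-$. So the operator introduced for two-magnon absorption also produces the single optical magnon, with a weight that stays finite as $J_{12}\to0$.

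There is also a selection rule. A translation by one lattice constant, followed by exchange of the planes, commutes with $H$ and reverses ${\bf W}$. Two magnons of the same branch with opposite momenta are even under this operation. The two-magnon part of Eq. (22) thus consists of one acoustic and one optical magnon. The nearly bound pair of optical magnons proposed in Ref. [1] cannot be excited by this coupling.

For $S=1/2$, simulations of a single plane give $e_0=-0.66944J$, $m=0.30745$ and $\chi_\perp=0.06569/J$ [19]. They also confirm the finite-size corrections predicted from a single $\chi_\perp$, which supports the hydrodynamic identity. Without that identity, the theorem places the root mean square energy of the limiting line between $1.23\sqrt{JJ_{12}}$ and $2.31\sqrt{JJ_{12}}$. With it, Eq. (9) gives

$$
E_{\rm op}^2\simeq2.878\,JJ_{12}.
$$

The corresponding coefficient is 4 in LSW and about 2.84 in the mean field theory of Ref. [4].

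For $E_{\rm op}=70$ meV and $J=100$ meV, the limiting law gives $J_{12}\approx17$ meV. We have not controlled the correction to Eq. (9) at this finite coupling. The mean field estimate of Ref. [4], which includes a term of relative order $\sqrt g$, is 14 meV. Our bounds also concern spectral weight only, and do not exclude a vanishing fraction of it below the line.

In conclusion, for every spin the optical weight of a weakly coupled Heisenberg bilayer lies at energies of order $\sqrt{JJ_{12}}$. Its Kramers–Kronig integral determines $J_{12}$ asymptotically, with no renormalization factor. The relative width of the limiting line is bounded by the mismatch of two susceptibilities of one plane. The hydrodynamic identity between them is the only input still needed for a sharp line obeying Eq. (9) at fixed spin.
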